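\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Chern characters and ranks]{Chern characters of 2-periodic complexes and ranks of ACM bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an optimal inequality between the rank and the primitive Chern character of an arithmetically Cohen--Macaulay bundle on a smooth hypersurface of even dimension. We deduce the Buchweitz--Greuel--Schreyer conjecture for bundles whose primitive Chern character is nonzero and is either proportional to that of a complete intersection or supported on a subvariety with equations of small degree. As an application, we give exponential lower bounds for sizes of matrix factorizations under weaker hypotheses.
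\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A matrix factorization of a function becomes a 2-periodic complex on any subvariety where the function vanishes. Polishchuk--Vaintrob attached localized Chern characters to such complexes in order to construct virtual cycles \cite{PV}, and Oh proved that they are multiplicative \cite{Oh}. The complexes used for virtual cycles are Koszul complexes, whose ranks are exponential in the codimension of the classes they represent. We ask whether smaller complexes can represent the same classes.

A conjecture of Buchweitz--Greuel--Schreyer \cite{BGS} (BGS for short) predicts that Koszul factorizations are the smallest possible. Recall that a vector bundle $\cM$ on a smooth hypersurface $X$ is \emph{arithmetically Cohen--Macaulay} (ACM) if $H^i(\cM(k))=0$ for all $k$ and all $0<i<\dim X$. These bundles are the cokernels of graded matrix factorizations \cite{Ei}. The conjecture says that if $\cM$ is not a sum of line bundles $\mathcal O_X(k)$, then
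\begin{align}\label{BGS}
\rank\cM\ \geq\ 2^{\lfloor(\dim X-1)/2\rfloor}.
\end{align}

We prove \eqref{BGS}, in every even dimension, for several families of bundles specified by their Chern characters. We do not prove the full conjecture. Our method gives no information when $\ch(\cM)$ is a polynomial in the hyperplane class, as it always is when $\dim X$ is odd.

\subsection*{Primitive Chern character}
Throughout, $m\geq2$, $S=\CC[x_1,\dots,x_{2m}]$, and $w\in S$ is a form of degree $d\geq 2$ defining a smooth hypersurface $X\subset\PP^{2m-1}$. Thus $\dim X=2m-2$, and the bound in \eqref{BGS} is $2^{m-2}$.

Let $h$ be the hyperplane class. By the Lefschetz theorems,
$$
H^*(X,\QQ)\ =\ \QQ[h]/(h^{2m-1})\ \oplus\ H^{2m-2}_{\rm prim}(X,\QQ).
$$
We write $\gamma(\cM)$ for the primitive component of $\ch(\cM)$. For a subvariety $Z$ of dimension $m-1$, we write $[Z]_0$ for the primitive component of its class. Our first result holds for all ACM bundles.

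\begin{Thm}\label{Ineq}
For an ACM bundle $\cM$ on $X$ and an irreducible subvariety $Z\subset X$ of dimension $m-1$, we have
$$
d\,\Big|\int_Z\gamma(\cM)\Big|\ \leq\ \frac{\rank\cM}{2^{m-2}}\,(d-1)^m\deg Z.
$$
\end{Thm}

The constant is optimal for all $m$ and $d$. Equality holds for a linear space $Z$ and the cokernel of its Koszul factorization.

\subsection*{Rank of ACM bundles}
Let $Z=Z_1\cup\dots\cup Z_l\subset X$ be reduced of pure dimension $m-1$, with irreducible components $Z_i$. We say that $Z$ has \emph{type} $(d_1,\dots,d_m)$ if there are forms $a_1,\dots,a_m$ of these degrees which vanish on $Z$ and have independent differentials at a general point of every $Z_i$. The forms may have other common zeros. Every $Z$ has type $(\deg Z,\dots,\deg Z)$, as one sees from the cones over its general projections to $\PP^m$.

A primitive class is \emph{supported on $Z$} if it is a rational linear combination of the $[Z_i]_0$.

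\begin{Thm}\label{Main}
Let $\cM$ be an ACM bundle on $X$ with $\gamma(\cM)\neq0$.
\begin{enumerate}
\item Suppose that $\gamma(\cM)$ is supported on some $Z$ of type $(d_1,\dots,d_m)$, with all $d_j<d$. Then
$$
\rank\cM\ \geq\ 2^{m-2}\prod_{j=1}^m\frac{d-d_j}{d-1}.
$$
In particular, \eqref{BGS} holds if $d-1>2^{m-2}\sum_j(d_j-1)$.
\item Suppose that $w=\sum_{j=1}^m a_jb_j$ for forms $a_j,b_j$ of positive degrees, that $Z=Z(a_1,\dots,a_m)$ is reduced, and that $\gamma(\cM)=c\,[Z]_0$. Then $c$ is an integer and
$$
\rank\cM\ \geq\ 2^{m-2}\,|c|.
$$
In particular, \eqref{BGS} holds with no condition on the degrees.
\end{enumerate}
\end{Thm}

Here $X$ is not assumed to be general. We impose no stability condition on $\cM$ and no condition on the degrees of its generators. On a very general hypersurface as in (2), the hypothesis that $\gamma(\cM)$ is proportional to $[Z]_0$ is automatic.

\begin{Cor}\label{General}
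Fix $0<d_1,\dots,d_m<d$, and let $w=\sum a_jb_j$ for very general forms $a_j,b_j$ of degrees $d_j,\,d-d_j$. Then the least rank of an ACM bundle on $X$ whose Chern character is not a polynomial in $h$ is exactly $2^{m-2}$.
\end{Cor}

\subsection*{Size of matrix factorizations}
The bound in Theorem \ref{Main}(1) stops being exponential when the $d_j$ reach $d/2$. Taking symmetric squares restores exponential growth for the size of the factorization. It also covers classes with large self-intersection, whatever their support.

For a graded matrix factorization $E$ with cokernel $\cM$, put $\gamma(E):=\gamma(\cM)$.

\begin{Thm}\label{Size}
Let $E$ be a graded factorization of $w$ by $s\times s$ matrices with $\gamma(E)\neq0$, and let $0<\epsilon\leq1$. Then
$$
s\ \geq\ 2^{\,\epsilon^2m/4}
$$
in each of the following cases.
\begin{enumerate}
\item The class $\gamma(E)$ is supported on some $Z$ of type $(d_1,\dots,d_m)$, with all $d_j\leq(1-\epsilon)d$.
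\item We have $d\,|\int_X\gamma(E)^2|\geq\epsilon^{2m}(d-1)^{2m}$.
\end{enumerate}
\end{Thm}

\subsection*{Earlier work}
The BGS conjecture is known for quadrics. Bundles of ranks two and three were studied in \cite{Kl, KRR, RT}. Erman proved the graded conjecture for generic polynomials of given degree and strength \cite{Er}. For Ulrich bundles on arbitrary smooth hypersurfaces, Lopez--Raychaudhury--Takahashi obtained a lower bound linear in the dimension \cite{LRT}.

There are exponential bounds for the parallel problem on finite free complexes. Walker proved one for resolutions \cite{Wa}, and VandeBogert proved one for complexes and free flags in characteristic two \cite{Va}. Both arguments filter the complex by free modules with zero differential, and a 2-periodic complex need not have such a filtration.

Our proofs rest on two published theorems, due to Moore--Piepmeyer--Spiroff--Walker \cite{MPSW} and Brown--Walker \cite{BW}. We state them in Section \ref{review}. Several of our techniques are also borrowed. The splitting of a factorization modulo partial derivatives appears in \cite{DM}. The use of Frobenius in place of the Cohen--Macaulay property goes back to Dutta and Roberts, see \cite{Ro}. Nodal degenerations of hypersurfaces containing a given subvariety are used in \cite{OS, Th}. Symmetric squares were applied to rank problems in \cite{Wa}, and Adams operations on factorizations were developed in \cite{BMTW}.

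\subsection*{Plan}
Section \ref{proof} contains the proofs of Theorems \ref{Ineq} and \ref{Main}. We estimate the self-intersection of $\gamma(\cM)$ from above by cutting a 2-periodic complex down to a curve, and from below by deforming $w$ to a function with many nodes along $Z$. Corollary \ref{General} and Theorem \ref{Size} are proved in Section \ref{app}.

\section{Rank inequalities for ACM bundles}\label{proof}

\subsection{Euler characteristics of 2-periodic complexes}\label{review}
Let $R=S/(w)$. A matrix factorization $E$ of size $s$ consists of free $S$-modules $E_\pm$ of rank $s$ and maps $\varphi_\pm:E_\pm\to E_\mp$ whose two compositions equal $w$. Its cokernel is $M=\coker\varphi_-$. This module is locally free over $R$ away from the origin, and in the graded case it defines the ACM bundle $\cM$. We suppress shifts of the internal grading, since they affect neither lengths nor $\gamma$.

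For a finitely generated $R$-module $N$, the 2-periodic complex $E\ot N$ has homology modules $H_\pm(E\ot N)$ of finite length. They are the high even and odd $\Tor^R(M,N)$. Hochster's theta invariant is
$$
\theta(M,N)\ :=\ \ell\, H_+(E\ot N)-\ell\, H_-(E\ot N).
$$
It is additive in $N$. For graded $N$, define $\gamma(N)$ using the associated sheaf on $X$. The first result we quote is the formula
\begin{align}\label{theta}
\theta(M,N)\ =\ -d\int_X\gamma(M)\,\gamma(N)
\end{align}
of \cite[Section 3]{MPSW}. It holds over any algebraically closed field, with \'etale cohomology. In particular, $\theta(M,N)=0$ for graded $N$ of Krull dimension less than $m$.

Next let $E,F$ be factorizations of a function with finitely many critical points. Their Euler pairing is
$$
\chi(E,F)\ :=\ \ell\, H_+\Hom(E,F)-\ell\, H_-\Hom(E,F).
$$
It is a sum of local terms $\chi_x(E,F)$ over the singular points $x$ of the zero locus. The second result we quote is the following.

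\begin{Thm}[Brown--Walker \cite{BW}]\label{Pos}
At an isolated singular point $x$ of a hypersurface in a smooth complex variety, the pairing $\chi_x$ is positive semidefinite on the Grothendieck group of matrix factorizations.
\end{Thm}

Suppose $E,F$ are graded factorizations of $w$ with cokernels $M,N$. The complex $\Hom(E,F)$ has the same homology as $\Hom(E,N)$. The transpose of $E$ has cokernel $M^*=\Hom_R(M,R)$, with the parities reversed. Hence $\chi(E,F)=-\theta(M^*,N)$, and \eqref{theta} gives
\begin{align}\label{chi}
\chi(E,F)\ =\ (-1)^{m-1}d\int_X\gamma(E)\,\gamma(F).
\end{align}

Differentiating $\varphi^2=w$ shows that every partial derivative of $w$ acts null-homotopically on $E$. The cone of a null-homotopic map splits. So if $b_1,\dots,b_k$ lie in the Jacobian ideal and $K$ denotes the Koszul complex, then
\begin{align}\label{split}
E\ot K(b_1,\dots,b_k)\ \cong\ (E\oplus E[1])^{\oplus 2^{k-1}}.
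\end{align}

\subsection{Upper bound (Theorem \ref{Ineq})}
The rank of $\cM$ enters through the following lemma, which holds over any field.

\begin{Lemma}\label{Curve}
Let $N$ be a graded Cohen--Macaulay $R$-module of dimension one. Let $b$ be a homogeneous parameter for $N$ which annihilates $H_-(E\ot N)$. Then
$$
\ell\, H_-(E\ot N)\ \leq\ \rank\cM\cdot\ell(N/bN).
$$
\end{Lemma}

\begin{proof}
Define $C$ by the exact sequence
$$
0\longrightarrow C\longrightarrow E_-\ot N\longrightarrow E_+\ot N\longrightarrow M\ot N\longrightarrow0.
$$
The module $H_-(E\ot N)$ is a quotient of $C/bC$. Since $b$ is regular on $N$, it is regular on $C$. Additivity of multiplicities gives
$$
\ell(C/bC)\ =\ e(b;C)\ =\ e(b;M\ot N)\ =\ \rank\cM\cdot\ell(N/bN).
$$
The last equality holds because $M$ is locally free away from the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ineq}]
Let $A$ be the homogeneous coordinate ring of $Z$. It has dimension $m$. By \eqref{theta}, we must prove
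\begin{align}\label{upper}
2^{m-2}\,|\theta(M,A)|\ \leq\ \rank\cM\cdot(d-1)^m\deg Z.
\end{align}
The partial derivatives of $w$ have no common zero on $X$. We may therefore choose linear combinations $b_1,\dots,b_m$ of them with no common zero on $Z$, such that $b_1,\dots,b_{m-1}$ cut out finitely many smooth points of $Z$.

The ring $A$ need not be Cohen--Macaulay, so we pass to positive characteristic. All the data are defined over a finitely generated subring of $\CC$. Specialize at a general closed point of its spectrum, and extend scalars to the algebraic closure of the residue field. This preserves the smoothness of $X$, the integrality of $A$ and the stated properties of the $b_j$. By generic freeness, it also preserves the numbers in \eqref{upper}. Thus we may work over an algebraically closed field of characteristic $p>0$.

For $q=p^e$, let $A_q$ be the $e$-th Frobenius pushforward of $A$. It is a finite direct sum of graded $A$-modules, of total rank $q^m$. Since $\theta(M,-)$ vanishes on graded modules of smaller dimension,
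\begin{align}\label{frob}
\theta(M,A_q)\ =\ q^m\,\theta(M,A).
\end{align}
Let $\fm$ be the irrelevant ideal, and put
$$
K_q\ :=\ K(b_1,\dots,b_{m-1})\ot A_q,\qquad N_q\ :=\ H_0(K_q)\big/H^0_\fm(H_0(K_q)).
$$
The module $N_q$ is Cohen--Macaulay of dimension one. Let $T_q$ be the kernel of the surjection of complexes $K_q\to N_q$. By our choice of the $b_j$, the homology of $T_q$ has finite length. Consequently
\begin{align}\label{mult}
\ell(N_q/b_mN_q)\ =\ e(b_1,\dots,b_m;A_q)\ =\ q^m(d-1)^m\deg Z.
\end{align}

We claim that $\ell\,H(T_q)=O(q^{m-1})$. Identify $K_q$ with the Koszul complex of $A$ on $b_1^q,\dots,b_{m-1}^q$, and use the grading of $A$. Since $H^0_\fm(N_q)=0$, the homology of $T_q$ is the cohomology of $R\Gamma_\fm K_q$ in cohomological degrees $\leq0$. The complex $K_q$ has length $m-1$. So in the hypercohomology spectral sequence, the only terms contributing to these degrees are a bounded number of modules
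$$
H^j_\fm(A)\big(-iq(d-1)\big),\qquad 0\leq j\leq i\leq m-1.
$$
The graded dual of $H^j_\fm(A)$ is finitely generated of dimension at most $j$. For $j\leq m-1$, it follows that $H^j_\fm(A)_t$ vanishes for large $t$ and has dimension $O((1+|t|)^{m-2})$. Also, $H(T_q)$ vanishes in negative internal degrees. Hence it occupies $O(q)$ internal degrees, each of dimension $O(q^{m-2})$. This proves the claim.

Filtering $T_q$ by truncations, and its homology by composition series, gives
$$
\ell\,H(E\ot T_q)\ \leq\ 2s\cdot\ell\,H(T_q)\ =\ O(q^{m-1}).
$$
Since $b_m$ is null-homotopic on $E$, Lemma \ref{Curve} applies to $N_q$. We obtain
\begin{align*}
2^{m-2}\,|\theta(M,A_q)|\ &\leq\ 2^{m-2}\big(\ell\,H_+(E\ot A_q)+\ell\,H_-(E\ot A_q)\big)\\
&=\ \ell\,H_-(E\ot K_q)\\
&\leq\ \ell\,H_-(E\ot N_q)+O(q^{m-1})\\
&\leq\ \rank\cM\cdot\ell(N_q/b_mN_q)+O(q^{m-1}),
\end{align*}
where the equality is \eqref{split}. Substitute \eqref{frob} and \eqref{mult}, divide by $q^m$, and let $q\to\infty$. This gives \eqref{upper}.
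\end{proof}

For a complete intersection we can use parameters of lower degrees.

\begin{Lemma}\label{CI}
Suppose that $w=\sum_{j=1}^m a_jb_j$ with $0<d_j=\deg a_j<d$. Let $A=S/(a_1,\dots,a_m)$ and $Z=\operatorname{Proj}A$. Then
$$
2^{m-2}\,|\theta(M,A)|\ \leq\ \rank\cM\cdot\deg Z\cdot\prod_j(d-d_j).
$$
\end{Lemma}

\begin{proof}
A common zero of all the $a_j$ and $b_j$ in $\PP^{2m-1}$ would be a singular point of $X$. So these $2m$ forms are a regular sequence.

In the singularity category of $R$, the module $A$ is represented by the Koszul factorization on $(a_j,b_j)$. Every $b_j$ is null-homotopic on this factorization. Taking successive cones, we find that $N:=A/(b_1,\dots,b_{m-1})$ is isomorphic to $(A\oplus A[1])^{\oplus2^{m-2}}$ in that category, and that $b_m$ acts on it by zero.

The functors $H_\pm(E\ot-)$ factor through the singularity category. Thus $H_-(E\ot N)$ is killed by $b_m$ and has length at least $2^{m-2}|\theta(M,A)|$. Now apply Lemma \ref{Curve}, using $\ell(N/b_mN)=\deg Z\cdot\prod_j(d-d_j)$.
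\end{proof}

\subsection{Degenerations to nodes}
In this section $Z=\bigcup Z_i\subset X$ has type $(d_1,\dots,d_m)$ with all $d_j<d$. We fix the corresponding forms $a_j$ and a class
$$
\gamma\ =\ \sum_ic_i\,[Z_i]_0,\qquad c_i\in\QQ.
$$
Let $U$ be the set of forms of degree $d$ which vanish on $Z$ and define smooth hypersurfaces. It is a Zariski open subset of a vector space and contains $w$, so it is connected. The classes $h$ and $[Z_i]$ are flat in the family over $U$. We can therefore compute intersection numbers on any member of this family. The bundle $\cM$ itself will not need to deform algebraically.

\begin{Prop}\label{Lower}
We have
$$
(-1)^{m-1}d\int_X\gamma^2\ \geq\ \prod_j(d-d_j)\cdot\sum_ic_i^2\deg Z_i.
$$
\end{Prop}

\begin{proof}
Let $\widehat Z_i\subset\CC^{2m}$ be the cone over $Z_i$, with coordinate ring $A_i$. Choose general forms $b_j$ of degrees $d-d_j$. Then $(b_1,\dots,b_m):\widehat Z_i\to\CC^m$ is finite of degree
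$$
n_i\ :=\ \deg Z_i\cdot\prod_j(d-d_j).
$$
Choose a general $(t_1,\dots,t_m)\in\CC^m$. Its preimage in $\widehat Z_i$ consists of $n_i$ points. At each of them, the functions $a_j$ and $b_j-t_j$ are local coordinates on $\CC^{2m}$, and the $a_j$ generate the ideal of $\widehat Z_i$. No other component passes through such a point.

For small $\lambda\neq0$, put
$$
g_u\ :=\ \lambda w+\sum_ja_j(b_j-ut_j),\qquad u\in\CC.
$$
Every $g_u$ vanishes on all the $\widehat Z_i$. Moreover $g_0\in U$, because the pencil spanned by $w$ and $\sum a_jb_j$ has only finitely many singular members.

Near each of the points above, write $w=\sum a_j\beta_j$. Then
$$
g_1\ =\ \sum_ja_j\,(b_j-t_j+\lambda\beta_j).
$$
By the implicit function theorem, $Z(g_1)$ has at least $n_i$ nodes on $\widehat Z_i$ lying on no other component. In suitable coordinates at each node, $g_1=\sum a_jb_j'$ and $\widehat Z_i=Z(a_1,\dots,a_m)$.

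Take a high even syzygy of $A_i[u]$ over $S[u]/(g_u)$, and let $F_i$ be the corresponding factorization of $g_u$. Both the ring and the module are flat over $\CC[u]$. Hence every fiber $F_{i,u}$ represents $A_i$ in the singularity category of $Z(g_u)$.

The leading forms of the $\partial g_u/\partial x_k$ are the partial derivatives of $g_0$, which form a regular sequence. So $S[u]/(\partial g_u/\partial x_k)_k$ is finite over $\CC[u]$. Therefore the homology of $\Hom(F_i,F_j)$ is finitely generated over $\CC[u]$. The long exact sequence for multiplication by $u-u_0$ shows that
$$
\chi(F_{i,u_0},F_{j,u_0})\ =\ \rank_{\CC[u]}H_+\Hom(F_i,F_j)-\rank_{\CC[u]}H_-\Hom(F_i,F_j),
$$
which is independent of $u_0$.

Put $\alpha_u=\sum c_i[F_{i,u}]$. By \eqref{chi} applied to $g_0$,
$$
(-1)^{m-1}d\int_X\gamma^2\ =\ \chi(\alpha_0,\alpha_0)\ =\ \sum_{x\in\operatorname{Sing}Z(g_1)}\chi_x(\alpha_1,\alpha_1).
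$$
Every term is nonnegative by Theorem \ref{Pos}. At each of our nodes on $\widehat Z_i$, the class $\alpha_1$ is $c_i$ times the Koszul factorization of $\sum a_jb'_j$. The endomorphism complex of that factorization has homology $\CC$, in even degree. So each such node contributes $c_i^2$, and the sum is at least $\sum n_ic_i^2$.
\end{proof}

We also need to know that the coefficients $c_i$ cannot be small.

\begin{Prop}\label{Int}
If $\gamma=\gamma(\cM)$ for a vector bundle $\cM$ on $X$, then all the $c_i$ are integers.
\end{Prop}

\begin{proof}
Let $z$ be a general point of $Z_i$, and work in an affine chart centered at $z$. The tangent space $T=T_zZ_i$ is cut out by the linear parts of the $a_j$. The linear part of $w$ is nonzero and vanishes on $T$. Choose linear coordinates
$$
(u_1,\dots,u_{m-1},\,v_1,\dots,v_{m-1},\,t)
$$
such that $T=\{v=t=0\}$ and the linear part of $w$ is $t$.

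The quadratic form $Q=\sum u_kv_k+t^2$ vanishes on $T$. So there are linear functions $l_j$ for which $g=\sum a_jl_j$ equals $Q$ up to terms of order three. Since $d_j<d$, we may homogenize $g$ to a form of degree $d$ vanishing on $Z$. For small $\lambda\neq0$, the form $g+\lambda w$ belongs to $U$. Denote its hypersurface by $X_\lambda$.

Substitute $(\lambda u,\lambda v,\lambda t)$ for $(u,v,t)$. As $\lambda\to0$, the function $\lambda^{-2}(g+\lambda w)$ converges to $Q+t$, uniformly with all derivatives on compact sets. In these coordinates $Z_i$ converges to $T$, and the other components of $Z$ leave every compact set. The limit hypersurface is the smooth affine quadric
$$
\sum_ku_kv_k+(t+\tfrac12)^2\ =\ \tfrac14 .
$$
It contains the sphere $\{v=\bar u,\ t\in\mathbb R\}$ of dimension $2m-2$, which meets $T$ transversally at the origin and nowhere else.

For small $\lambda$, this sphere deforms to a sphere $\Sigma\subset X_\lambda$ with $\Sigma\cdot Z_i=\pm1$, disjoint from the other components of $Z$. The class $h$ vanishes on $\Sigma$, since $\Sigma$ lies in an affine chart. Transport the underlying topological bundle of $\cM$ to $X_\lambda$ along a path in $U$. Then
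$$
\pm c_i\ =\ \int_\Sigma\ch(\cM).
$$
This is an integer by Bott's integrality theorem for complex vector bundles on spheres.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
For (1), write $\gamma=\gamma(\cM)=\sum c_i[Z_i]_0$, and discard the components with $c_i=0$. Proposition \ref{Lower} and Theorem \ref{Ineq} give
\begin{align*}
\prod_j(d-d_j)\cdot\sum_ic_i^2\deg Z_i\ &\leq\ d\,\Big|\int_X\gamma^2\Big|\ \leq\ \sum_i|c_i|\cdot d\,\Big|\int_{Z_i}\gamma\Big|\\
&\leq\ \frac{\rank\cM}{2^{m-2}}\,(d-1)^m\sum_i|c_i|\deg Z_i.
\end{align*}
Therefore
\begin{align}\label{strong}
\rank\cM\ \geq\ 2^{m-2}\cdot\min_i|c_i|\cdot\prod_j\frac{d-d_j}{d-1}.
\end{align}
By Proposition \ref{Int}, $\min_i|c_i|\geq1$. This proves the inequality in (1).

The product in \eqref{strong} is at least $1-\sum_j(d_j-1)/(d-1)$. If $d-1>2^{m-2}\sum_j(d_j-1)$, the integer $\rank\cM$ therefore exceeds $2^{m-2}-1$. This gives \eqref{BGS}.

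For (2), the reduced complete intersection $Z$ has type $(d_1,\dots,d_m)$ with $d_j=\deg a_j$, and all the $c_i$ equal $c$. So $c$ is an integer by Proposition \ref{Int}. Put $e=\deg Z\cdot\prod_j(d-d_j)$. By Proposition \ref{Lower}, formula \eqref{theta} and Lemma \ref{CI},
$$
c^2e\ \leq\ d\,\Big|\int_X\gamma(\cM)^2\Big|\ =\ |c|\cdot|\theta(M,A)|\ \leq\ |c|\,\frac{\rank\cM}{2^{m-2}}\,e.
$$
Dividing by $|c|e$ finishes the proof. \qed

\subsection*{Sharpness}
In the situation of (2), the Koszul factorization on $(a_j,b_j)$ has size $2^{m-1}$. Its cokernel has rank $2^{m-2}$ and primitive Chern character $\pm[Z]_0$. This class is nonzero by Proposition \ref{Lower}. For this bundle the two ends of the last display agree, so both inequalities in it are equalities. Taking the $a_j$ linear gives equality in Theorem \ref{Ineq}.

Such hypersurfaces exist for all $0<d_j<d$. It suffices to take each $a_jb_j$ to be a form in $x_{2j-1},x_{2j}$ with distinct roots.

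\section{Very general hypersurfaces and sizes of factorizations}\label{app}

\subsection{Proof of Corollary \ref{General}}
The Koszul factorization shows that the rank $2^{m-2}$ occurs. For $m=2$ nothing more is needed, so let $m\geq3$. By Theorem \ref{Main}(2), it is enough to show that the primitive rational Hodge classes of $X$ span a space of dimension at most one. For $d=2$ this holds because the primitive cohomology has dimension one. For $d\geq3$ we use the standard infinitesimal argument.

Let $J$ be the Jacobian ring of $w$, and put $\sigma=m(d-2)$. Then $\sigma\geq d$, and $J$ is Gorenstein with socle degree $2\sigma$. By Griffiths' theory \cite[Chapter 6]{Vo}, we have $H^{m-1,m-1}_{\rm prim}(X)\cong J_\sigma$. Under this identification, a class $\xi$ remains of type $(m-1,m-1)$ to first order in the direction $g\in S_d$ if and only if $g\xi=0$ in $J$.

There are only countably many rational classes, and $(a_j,b_j)$ is very general. So a rational Hodge class $\xi$ remains Hodge under all small deformations of $(a_j,b_j)$. Hence $\xi$ is killed by $I_d$, where $I=(a_1,\dots,a_m,b_1,\dots,b_m)$. It is then killed by $I_\sigma=S_{\sigma-d}\,I_d$.

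The ideal $I$ contains the Jacobian ideal, and $S/I$ is a complete intersection with socle degree $\sigma$. Thus the image of $I_\sigma$ is a hyperplane in $J_\sigma$. Since the pairing $J_\sigma\times J_\sigma\to J_{2\sigma}$ is perfect, the annihilator of this hyperplane in $J_\sigma$ is a line. \qed

\subsection{Symmetric squares}
The next lemma expresses the second Adams operation, compare \cite{BMTW}. It squares the size of a factorization and multiplies its Chern character by an exponential factor.

\begin{Lemma}\label{Square}
Let $E$ be a graded factorization of $w$ of size $s$. Then there is a graded factorization $E'$ of $w$ of size $s^2$ with $\gamma(E')=2^{m-1}\gamma(E)$.
\end{Lemma}

\begin{proof}
The $\ZZ/2$-graded symmetric square of $E$ has even part $\Sym^2E_+\oplus\Lambda^2E_-$ and odd part $E_+\ot E_-$. It is a factorization of $2w$ of size $s^2$. We obtain $E'$ by dividing one of its two maps by $2$.

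Let $\cM$ and $\cM'$ be the cokernel bundles of $\varphi_-$ and $\varphi_+$, of ranks $r$ and $r'$. Put $\gamma=\gamma(\cM)$. Then $\gamma(\cM')=-\gamma$.

On $X$ the complex $E$ is exact. Filter it in two steps by its cycles. The differential raises the filtration by one. With the induced differential, the associated graded complex is, up to twists, the sum of two complexes
$$
\cM\xrightarrow{\ \mathrm{id}\ }\cM\quad\text{(even to odd)},\qquad
\cM'\xrightarrow{\ \mathrm{id}\ }\cM'\quad\text{(odd to even)}.
$$
The symmetric square of this sum is exact. So the $K$-theory class of the cokernel of $E'$ can be computed on the associated graded complex. Up to twists of the three summands, that class is
$$
[\Sym^2\cM]+[\Lambda^2\cM']+[\cM\ot\cM'].
$$
We have $h\gamma=0$, and $\psi^2$ multiplies $\ch_{m-1}$ by $2^{m-1}$. Hence the primitive Chern characters of the three summands are
$$
(r+2^{m-2})\gamma,\qquad(-r'+2^{m-2})\gamma,\qquad(r'-r)\gamma.
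$$
Their sum is $2^{m-1}\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{Size}}
Applying Lemma \ref{Square} $k$ times gives a factorization $E_k$ with
$$
\text{size}\ \ s_k=s^{2^k},\qquad\gamma(E_k)=2^{(m-1)k}\gamma(E).
$$
We claim that in both cases
\begin{align}\label{iterate}
s^{2^k}\ \geq\ 2^{(m-1)(k+1)}\,\epsilon^m\qquad\text{for all }k\geq0.
\end{align}

In case (1), the ranks of the two cokernels of $E_k$ add up to $s_k$. So one of them has rank at most $s_k/2$. Its primitive Chern character is $\pm\gamma(E_k)$. By Proposition \ref{Int} applied to $E$, the nonzero coefficients of this class have absolute value at least $2^{(m-1)k}$. Since $(d-d_j)/(d-1)\geq\epsilon$, the claim follows from \eqref{strong}.

In case (2), tensor $\Hom(E_k,E_k)$ with the Koszul complex on all $2m$ partial derivatives of $w$. By \eqref{split}, this multiplies the total length of the homology by $2^{2m}$. The result has the same homology as $\Hom(E_k,E_k)\ot J$, where $J$ is the Jacobian ring. This last module has length $4s_k^2(d-1)^{2m}$. Together with \eqref{chi}, we obtain
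$$
2^{2(m-1)k}\epsilon^{2m}(d-1)^{2m}\ \leq\ |\chi(E_k,E_k)|\ \leq\ 2^{2-2m}s_k^2\,(d-1)^{2m}.
$$
Taking square roots proves the claim.

Finally, choose $k$ with $4/\epsilon^2\leq2^{k+1}<8/\epsilon^2$. Since $m-1\geq m/2$, the right-hand side of \eqref{iterate} is at least $2^m$. Therefore
$$
s\ \geq\ 2^{m/2^k}\ \geq\ 2^{\,\epsilon^2m/4},
$$
as required. \qed

\end{document}
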